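\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{Global well-posedness for the Smoluchowski--Navier--Stokes system in the plane without decay or regularity of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
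\maketitle

\begin{abstract}
The nonlinear Smoluchowski equation coupled with the Navier--Stokes equations in $\R^2$ is shown to have a unique global solution whenever the initial velocity is uniformly locally square integrable and the density of particles is bounded. Energy and mass may be infinite. The velocity is bounded for positive times and grows at most polynomially. The maximum principle for the vorticity is replaced by an estimate on the Fisher information of the adjoint equation.
\end{abstract}

\section{Introduction}

A suspension of rod-like particles is described by the velocity of the solvent and, at each point, by a distribution of orientations. The flow carries and turns the particles, and they act back on it through an added stress \cite{doi,const}. A suspension that fills the plane has no reason to be at rest, ordered or periodic at infinity. The natural assumptions concern its energy and mass per unit area. We show that uniform local bounds on these two quantities suffice for global well-posedness.

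Constantin, Fefferman, Titi and Zarnescu \cite{CFTZ} proved global regularity in two dimensions when the particles are carried by a time average of the velocity. The full system was solved by Constantin and Masmoudi \cite{CM}, using estimates with loss of regularity from \cite{ChM}. They take
\begin{equation}\label{CMdata}
v_0\in W^{1+\eps_0,r}\cap L^2,\qquad 0\le f_0\in W^{1,r}(H^{-s}),\qquad \int_Mf_0\in L^1\cap L^\infty,\qquad r>2 .
\end{equation}
Lei and Wang \cite{LW} gave another proof under the same hypotheses. Growth estimates were obtained by Masmoudi, Zhang and Zhang \cite{MZZ}, and on the torus by Constantin and Seregin \cite{CS}. Weak solutions of finite energy for the Doi model were constructed by Lions and Masmoudi \cite{LM}. All these results use the finiteness of the total energy.

For the Navier--Stokes equations alone, bounded data give global solutions by a theorem of Giga, Matsui and Sawada \cite{GMS}; see Basson \cite{Bas} for uniformly locally square integrable data. Zelik \cite{Ze} obtained polynomial bounds from an energy estimate on large balls, and Gallay \cite{Ga} presents a version giving linear growth. The proofs in \cite{GMS,Ze,Ga} rest on the maximum principle for the vorticity, which requires a force with bounded curl. In the coupled system the curl of the force is only known a priori to be a second derivative of a bounded function. This obstruction is present even for smooth data.

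We get around it by duality. The Hessian of the adjoint heat kernel is estimated in $L^1$, with a bound that depends only logarithmically on the size of the drift and essentially like a square root on its gradient. The estimate combines Nash's comparison of entropy and moments \cite{Na} with the Bakry--\'Emery computation of the derivative of the Fisher information \cite{BE}. It is strong enough to be used in Zelik's argument. For uniqueness we compare solutions in Lagrangian variables, as Danchin and Mucha \cite{DM} and Constantin \cite{Co} did for Lipschitz velocities. Our velocities are not Lipschitz, and we compensate by a truncation in the manner of Yudovich \cite{Yu}.

\subsection{The model}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $d$, without boundary. The system of \cite{CM} is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_tv+v\cdot\nabla v-\Delta v+\nabla p=\dv\tau,\qquad \dv v=0,\qquad \tau=\T(f),\\
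&\p_tf+v\cdot\nabla f+\dv_g\big((c:\nabla v+\nabla_gKf)f\big)-\Delta_gf=0,
\end{aligned}\right.
\end{equation}
for $x\in\R^2$ and $m\in M$. Here $(\nabla v)_{ij}=\p_jv_i$, $c:A=\sum c^{ij}(m)A_{ij}$, and
\[
Kf=\int_MK(\cdot,m')f(dm'),\qquad
\T(f)=\int_M\gamma^{(1)}f(dm)+\iint_{M\times M}\gamma^{(2)}f(dm_1)f(dm_2).
\]
The vector fields $c^{ij}$, the kernel $K$ and the matrices $\gamma^{(1)},\gamma^{(2)}$ are smooth, and no relation between them is assumed. The viscosity has been set to $1$ by scaling $x$. Constants may always depend on these coefficients.

Fix $s>d/2+1$. Let $\M$ be the set of finite nonnegative measures on $M$, with the norm of $H^{-s}(M)$, written $|\cdot|$. On $\M$ this norm is comparable to the mass. Thus $f_0\in L^\infty(\R^2;\M)$ means that $f_0\ge0$ and $\rho_0=\int_Mf_0\in L^\infty$. We set
\[
\|\vf\|_{L^r_\ul}=\sup_y\|\vf\|_{L^r(B_1(y))},\qquad
\|v\|_{E_T}^2=\|v\|_{L^\infty(0,T;L^2_\ul)}^2+\sup_y\int_0^T\!\!\int_{B_1(y)}|\nabla v|^2 .
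\]
Without decay the pressure has to be normalized, to exclude solutions such as $v=b(t)$, $p=-b'(t)\cdot x$. As usual we do this through the integral equation
\begin{equation}\label{mild}
v=e^{t\Delta}v_0+\B(\tau-v\otimes v),\qquad \B\Pi(t)=\int_0^te^{(t-t')\Delta}P\dv\Pi(t')\,dt',
\end{equation}
where $P$ is the Leray projector.

\begin{defi}
A solution of \eqref{sys} on $[0,T]$ is a pair $v\in E_T$, $f\in L^\infty((0,T)\times\R^2;\M)$ that satisfies \eqref{mild} with $\tau=\T(f)$, and satisfies the equation for $f$, with its initial condition, in the sense of distributions.
\end{defi}

\subsection{Statement of the results}

\begin{theo}\label{main}
Let $v_0\in L^2_\ul$ be divergence free and $f_0\in L^\infty(\R^2;\M)$, with
\begin{equation}\label{data}
\|v_0\|_{L^2_\ul}+\|\rho_0\|_{L^\infty}\le N .
\end{equation}
Then \eqref{sys} has exactly one solution on every interval $[0,T]$. It is continuous in time with values in $L^2_\loc\times L^2_\loc(H^{-s})$, and
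\begin{equation}\label{growth}
\|v(t)\|_{L^\infty}\le C(N)\big(t^{-1/2}+t^{5/2}\log^3(2+t)\big),\qquad t>0 .
\end{equation}
If a sequence of data satisfying \eqref{data} converges in $L^2_\loc\times L^2_\loc(H^{-s})$, then at every time the solutions converge in this space to the solution with the limit data.
\end{theo}

Periodic data are included, with a bound that does not depend on the period. Regularity is propagated as follows.

\begin{theo}\label{reg}
Let $(v,f)$ be the solution given by Theorem \ref{main}.

{\rm(a)} If $v_0\in L^r_\ul$ and $f_0\in C^\alpha(H^{-s})$, with $2<r\le\infty$ and $0<\alpha<1-2/r$, then $\nabla v\in L^1(0,T;C^\alpha)$ for all $T$, and
\[
\|f(t)\|_{C^\alpha(H^{-s})}\le\exp(Ce^{C_0t}).
\]
Here $C$ depends on the data, while $C_0$ depends only on $\alpha$ and $\|\rho_0\|_{L^\infty}$.

{\rm(b)} If $v_0\in W^{1+\eps_0,r}$ and $f_0\in W^{1,r}(H^{-s})$, with $2<r<\infty$ and $\eps_0>0$, then for all $0<T_0<T$ and $\eps>0$,
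\[
v\in L^\infty(0,T;W^{1,r})\cap L^2(0,T;W^{2,r})\cap L^\infty(T_0,T;W^{2-\eps,r}),\quad f\in L^\infty(0,T;W^{1,r}(H^{-s})).
\]
\end{theo}

Part (b) is the theorem of \cite{CM} without the conditions $v_0\in L^2$ and $\rho_0\in L^1$ of \eqref{CMdata}. Examples in Section \ref{s5} show that (a) fails for $r=2$ and for $\alpha>1-2/r$, and that $\|v(t)\|_{L^\infty}$ can grow like $\sqrt t$. We do not claim that the exponent $5/2$ or the double exponential is optimal.

\subsection{Preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, $\|\cdot\|_\ul$ for that of $L^2_\ul$, and $[\cdot]_\alpha$ for the H\"older seminorm in $x$, $0<\alpha<1$. The operators $\Delta_q$, $S_q$, $q\in\mathbb Z$, are the usual Littlewood--Paley blocks and low frequency cut-offs. We fix a smooth function $0\le\chi_0\le1$, equal to $1$ on $B_1(0)$ and supported in $B_2(0)$.

\medskip\noindent{\it Linear estimates} (see \cite{LR,KNSS}). The kernel $O(t,x)$ of $e^{t\Delta}P\dv$ satisfies
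\[
|\p_t^l\nabla^kO(t,x)|\le C(|x|+\sqrt t)^{-3-k-2l}.
\]
In particular $\|O(t)\|_1\le Ct^{-1/2}$, and $\B$ maps bounded functions to functions that are H\"older continuous in $(t,x)$. Moreover
\begin{equation}\label{block}
\|\Delta_q\nabla\B\Pi(t)\|_\infty\le C\min(1,2^{2q}t)\sup_{t'\le t}\|\Delta_q\Pi(t')\|_\infty .
\end{equation}
In \eqref{schauder}--\eqref{exp} the constants depend on a bound for $|\tau|$. Summing \eqref{block}, we see that $\B\tau$ is log-Lipschitz in $x$ and that
\begin{equation}\label{schauder}
[\nabla\B\tau(t)]_\alpha\le C\sup_{t'\le t}[\tau]_\alpha,\qquad
\|\nabla\B\tau(t)\|_\infty\le C\log\big(e+t+\sup_{t'\le t}[\tau]_\alpha\big).
\end{equation}
For a solution of \eqref{mild} we always write
\[
u=v-\B\tau=e^{t\Delta}v_0-\B(v\otimes v).
\]
Let $\theta=\frac12\min(t,1)$, and suppose $|v|\le V$ on $[t-\theta,t]\times\R^2$, where $V\ge1+\sqrt t$. Restarting \eqref{mild} at $t-\theta$ gives $[v]_\alpha\le C\theta^{-\alpha/2}V(1+\sqrt\theta V)$ on $[t-\theta/2,t]$. Restarting the equation for $u$ at $t-\theta/2$ and using \eqref{block}, we get
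\begin{equation}\label{smooth}
\|\nabla u(t)\|_\infty+\theta^{\alpha/2}\big([\nabla u(t)]_\alpha+[v\otimes v(t)]_\alpha\big)\le C\theta^{-1/2}V(1+\sqrt\theta V)^2 .
\end{equation}

The pressure associated with \eqref{mild} is $p=p^\sharp+p^\flat$, where, for $\Pi=\tau-v\otimes v$,
\[
p^\sharp=\Q\Pi:=(I-S_0)\Delta^{-1}\p_i\p_j\Pi_{ij},\qquad \nabla p^\flat=S_0\nabla\Delta^{-1}\p_i\p_j\Pi_{ij}.
\]
The operator $\Q$ is a Calder\'on--Zygmund operator with rapidly decaying kernel, and $\|\nabla p^\flat\|_{W^{1,\infty}}\le C\|\Pi\|_{L^1_\ul}$. The usual splitting of $\Pi$ into a near and a far part gives, for all $R>0$,
\begin{equation}\label{press}
\|p-\bar p\|_{L^2(B_{2R}(y))}\le C\sum_{j\in\mathbb Z^2}(1+|j|)^{-3}\|\Pi\|_{L^2(B_R(y+Rj))},
\end{equation}
where $\bar p$ is the mean of $p$ on $B_{2R}(y)$.

There is $c_0>0$ such that
\begin{equation}\label{exp}
\sup_y\int_0^1\!\!\int_{B_1(y)}e^{c_0z}\le C,\qquad z=|\nabla\B\tau|+|\Q\tau| .
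\end{equation}
Indeed, $\nabla\B$ has a bounded space-time symbol, and its kernel $1_{t>0}\nabla O$ satisfies H\"ormander's condition for the parabolic distance. (The jump at $t=0$ contributes $\int_0^{R^2}\!\int_{|x|>R}|x|^{-4}\le C$.) So the norms of $\nabla\B$ and $\Q$ on $L^r_{t,x}$ are $O(r)$ as $r\to\infty$. Apply this to the part of $\tau$ in $B_2(y)$ and expand the exponential. The rest of $\tau$ contributes a bounded function.

\medskip
We will use the following two theorems.

\begin{theo}[{\cite[Theorem 5.1]{KNSS}}]\label{liouville}
A bounded weak solution of the unforced Navier--Stokes equations on $(-\infty,0)\times\R^2$ does not depend on $x$.
\end{theo}

\begin{theo}[\cite{DL}]\label{DL}
A divergence free field $v\in L^1(0,T;L^\infty)\cap L^2(0,T;H^1_\loc)$ has a unique measure preserving flow $X(t,a)$, defined and invertible almost everywhere. For $\vf_0\in L^\infty$ and $S\in L^2_\loc([0,T]\times\R^2)$, a bounded function $\vf$ solves $\p_t\vf+\dv(v\vf)=S$, $\vf(0)=\vf_0$, if and only if
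\[
\vf(t,X(t,a))=\vf_0(a)+\int_0^tS(t',X(t',a))\,dt'\quad\text{a.e.}
\]
If a sequence of fields is bounded in this class and converges to $v$ in $L^1(0,T;L^1_\loc)$, then the flows converge to $X$ locally in measure.
\end{theo}

Along a trajectory the Smoluchowski equation becomes
\begin{equation}\label{fibre}
\p_tF+\dv_g\big((c:A(t)+\nabla_gKF)F\big)=\Delta_gF .
\end{equation}
The estimate in the next lemma goes back to \cite{const,CFTZ}.

\begin{lem}\label{micro}
For $A\in L^1(0,T)$ and $F(0)\in\M$, equation \eqref{fibre} has a unique weak solution in $L^\infty(0,T;\M)$. It is continuous in $H^{-s}$ and has constant mass. For solutions of mass at most $N$, with $C=C(N)$,
\begin{gather}
\frac d{dt}|F_2-F_1|^2\le C(1+|A_1|)|F_2-F_1|^2+C|A_2-A_1|\,|F_2-F_1|,\label{micro1}\\
|\T(F_2)-\T(F_1)|\le C|F_2-F_1|,\qquad \Big|\frac d{dt}\T(F)\Big|\le C(1+|A|).\label{micro2}
\end{gather}
\end{lem}

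\begin{proof}
Conservation of mass and \eqref{micro2} follow by testing with smooth functions. Put $b_i=c:A_i+\nabla_gKF_i$. The difference $\bar F=F_2-F_1$ solves
\[
\p_t\bar F+\dv_g(b_1\bar F)-\Delta_g\bar F=-\dv_g((b_2-b_1)F_2).
\]
Since $H^s\subset C^1$, the right side is bounded in $H^{-s}$ by $C(|A_2-A_1|+|\bar F|)$. Let $H=(I-\Delta_g)^{-s/2}$. The first order operator $H\dv_g(b_1H^{-1}\,\cdot)$ has imaginary principal symbol, so its symmetric part is bounded on $L^2(M)$ by $C(1+|A_1|)$. The energy estimate in $H^{-s}$ is legitimate because $\bar F\in L^\infty H^{1-s}$ and $\p_t\bar F\in L^1H^{-1-s}$. It gives \eqref{micro1}, and uniqueness. For existence, take smooth $A$ and $F(0)$ and iterate the linear equation in which $KF$ is frozen. This preserves sign and mass, and converges by the same estimate. The general case follows by density and \eqref{micro1}.
\end{proof}

\section{A sup norm estimate for bounded stresses}\label{s2}

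In this section the stress is given. We prove the estimate on which global existence rests.

\begin{theo}\label{NS}
Let $v_0$ be divergence free and $\|v_0\|_\ul+\|\tau\|_{L^\infty((0,\infty)\times\R^2)}\le N$. For every $T$, equation \eqref{mild} has exactly one solution in $E_T$. It belongs to $C([0,T];L^2_\loc)$ and satisfies \eqref{growth} and $\|v\|_{E_T}\le C(N,T)$. If $v_0^j\to v_0$ in $L^2_\loc$ and $\tau^j\to\tau$ weakly-$*$, under the same bound, then $v^j\to v$ locally uniformly in $(0,\infty)\times\R^2$.
\end{theo}

The main ingredient is the following lemma, which is proved at the end of the section.

\begin{lem}\label{fisher}
Let $b=b_1+b_2$ on $[0,S]\times\R^2$, where $b_1,b_2$ are divergence free and bounded with all their derivatives. Assume that at all times
\[
\|b\|_\infty\le V,\qquad \|\nabla b_1\|_\infty+\|b_2\|_\infty^2\le\mu .
\]
Let $\p_t\phi+b\cdot\nabla\phi=\Delta\phi$ and $\phi(0)=e^{\ell^2\Delta}\delta_{x_0}$, with $0<\ell\le\sqrt S$. Then, with an absolute constant $C$,
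\[
\sqrt S\,\|\nabla\phi(S)\|_1+\int_0^S\|\nabla^2\phi\|_1\,dt\le C(1+\mu S)^{1/2}\log\Big(2+\frac{VS+\sqrt S}\ell\Big).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{NS}]
In Steps 1--3, $v_0$ and $\tau$ are bounded with all their derivatives, but the constants depend only on $N$. Picard iteration gives a solution on a maximal interval $[0,T^*)$. It is bounded with all its derivatives on compact subintervals, and $\|v(t)\|_\infty$ is unbounded if $T^*<\infty$. For $\chi=\chi_0((\cdot-y)/R)$, multiplication by $\chi^2v$ gives
\begin{equation}\label{LE}
\frac d{dt}\|\chi v\|_2^2+\|\chi\nabla v\|_2^2\le C\int_{B_{2R}(y)}\Big(1+\frac{|v|^2}{R^2}+\frac{(|v|^2+|p-\bar p|)|v|}R\Big).
\end{equation}

\noindent{\it Step 1: short times.} For $T\le1$, Ladyzhenskaya's inequality gives
\begin{equation}\label{Lad}
\sup_y\|v\|_{L^4((0,T)\times B_1(y))}\le C\|v\|_{E_T}.
\end{equation}
By \eqref{LE} with $R=1$ and \eqref{press}, $\|v\|_{E_T}^2\le C+C\sqrt T(1+\|v\|_{E_T})^3$. By continuity there is $t_0=t_0(N)\in(0,\frac12]$ such that $\|v\|_{E_T}\le C$ for $T<\min(2t_0,T^*)$. We claim that
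\begin{equation}\label{short}
\sqrt t\,\|v(t)\|_\infty\le C,\qquad t<\min(2t_0,T^*).
\end{equation}
We use the rescaling argument of \cite{KNSS}. If the claim fails, there are solutions $v^j$ and points $(t_j,x_j)$ in this time range such that, with $\lambda_j=|v^j(t_j,x_j)|$,
\[
\sqrt{t_j}\lambda_j\to\infty,\qquad \sup_{t\le t_j}\sqrt t\,\|v^j(t)\|_\infty\le2\sqrt{t_j}\lambda_j .
\]
The fields $\lambda_j^{-1}v^j(t_j+\lambda_j^{-2}t,x_j+\lambda_j^{-1}x)$ are bounded by $3$ for $-t_j\lambda_j^2/2\le t\le0$. They solve the integral equation with stresses of size $N\lambda_j^{-2}\to0$, so they are equicontinuous on compact subsets of $(-\infty,0]\times\R^2$. A subsequence converges to a bounded continuous solution $\bar v$ of the unforced equations with $|\bar v(0,0)|=1$. The $L^2$ norm is invariant under the scaling, so the bound in $E_T$ gives $\bar v(0)\in L^2(\R^2)$. This contradicts Theorem \ref{liouville}. Hence \eqref{short} holds, and $T^*>2t_0$.

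\medskip\noindent{\it Step 2: the vorticity.} Let $T\ge2$ and $2t_0<T'<\min(T,T^*)$. Put
\[
V=2+\sup_{t_0\le t\le T'}\|v(t)\|_\infty,\qquad\lambda=\log(VT),\qquad
\Omega=2+\sup_{t_0\le t\le T',\ q\in\mathbb Z}\frac{\|\Delta_q\nabla v(t)\|_\infty}{\lambda+q_+}.
\]
We show that
\begin{equation}\label{Omega}
\Omega\le CT\lambda^2 .
\end{equation}
Choose $Q$ with $\Omega\le2^Q<2\Omega$. The frequencies below $1/V$ contribute $O(1)$ to $\nabla v$, and there are $O(\lambda+\log\Omega)$ blocks between $1/V$ and $2^Q$. Therefore, on $[t_0,T']$,
\[
\|\nabla S_Qv\|_\infty+\|v-S_Qv\|_\infty^2\le\mu:=C\Omega(\lambda+\log\Omega)^2 .
\]
For $t\in[t_0,2t_0]$ we have $\|\Delta_q\nabla v(t)\|_\infty\le C$ by \eqref{short}, \eqref{smooth} and \eqref{block}. Let now $t\in[2t_0,T']$. Take $\phi$ as in Lemma \ref{fisher}, with $S=t-t_0$, $b(t')=-v(t-t')$, $b_1=S_Qb$ and $\ell=\sqrt{t_0}\,2^{-q_+}$. The vorticity $\omega=\curl v$ solves $\p_t\omega+v\cdot\nabla\omega-\Delta\omega=\curl\dv\tau$, so
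\[
(e^{\ell^2\Delta}\omega)(t,x_0)=\int\omega(t_0)\phi(S)\,dx+\int_0^S\!\!\int\phi(t')\curl\dv\tau(t-t')\,dx\,dt' .
\]
We move all derivatives onto $\phi$. Since $\|v(t_0)\|_\infty\le C$ and $S\ge t_0$, the lemma gives
\[
\|e^{\ell^2\Delta}\omega(t)\|_\infty\le C(1+\mu T)^{1/2}(\lambda+q_+).
\]
As $2^q\ell\le1$ and $\dv v=0$, we have $\|\Delta_q\nabla v\|_\infty\le C\|e^{\ell^2\Delta}\omega\|_\infty$. Thus $\Omega\le C(T\Omega)^{1/2}(\lambda+\log\Omega)$, that is, $\Omega\le CT(\lambda+\log\Omega)^2$. This implies first $\log\Omega\le C\lambda$, and then \eqref{Omega}.

\medskip\noindent{\it Step 3: large scales.} Following \cite{Ze,Ga}, we use \eqref{LE} with $R=VT$. Let $W(t)=\sup_y\|v(t)\|^2_{L^2(B_R(y))}$. By \eqref{press}, the norm of $|v|^2+|p-\bar p|$ in $L^2(B_{2R}(y))$ is at most $C(V\sqrt W+R)$. So the right side of \eqref{LE} is at most $C(R^2+W/T)$. Since $W(t_0)\le CR^2$, Gronwall's lemma gives $W\le CR^2T$ on $[t_0,T']$. For any integer $j\ge0$ we deduce
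\begin{gather*}
\|S_{-j}v\|_\infty\le C2^{-j}\sup_y\|v\|_{L^2(B_{2^j}(y))}\le C\sqrt T\,(1+2^{-j}VT),\\
\|v-S_{-j}v\|_\infty\le C\sum_{q\ge-j}2^{-q}\Omega(\lambda+q_+)\le C2^jT\lambda^3 .
\end{gather*}
Take $2^j$ comparable to a large multiple of $T^{3/2}$, so that the term linear in $V$ is absorbed. Then $V\le CT^{5/2}\log^3(VT)$, whence $V\le CT^{5/2}\log^3T$. Therefore $T^*=\infty$ and \eqref{growth} holds. The bound in $E_T$ follows from Step 1, \eqref{growth} and \eqref{LE} with $R=1$.

\medskip\noindent{\it Step 4: general data.} Solutions that satisfy these bounds are equicontinuous on compact subsets of $(0,\infty)\times\R^2$. The decay of $O$ and the bound for $v\otimes v$ in $L^\infty(0,T;L^1_\ul)$ allow us to pass to the limit in \eqref{mild}. This gives existence, by mollifying $v_0$ and $\tau$. It also gives the last assertion of the theorem, once uniqueness is known.

Take $R=1$. By \eqref{Lad} and \eqref{press}, any solution in $E_T$ has $\chi v\in L^2H^1$ and $\p_t(\chi v)\in L^2H^{-1}$. So it is continuous in $L^2_\loc$, and energy estimates are legitimate. Let $w=v_2-v_1$ be the difference of two solutions, $\Pi=v_1\otimes v_1-v_2\otimes v_2$, and $p$ the difference of the pressures. We multiply by $\chi^2w$ and use
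\[
\|\chi\Pi\|_2\le C\big\||v_1|+|v_2|\big\|_{L^4(B_2(y))}\|\chi w\|_2^{1/2}\|\nabla(\chi w)\|_2^{1/2}.
\]
With all norms taken on $B_2(y)$, this gives
\[
\frac d{dt}\|\chi w\|_{L^2}^2+\|\nabla(\chi w)\|_{L^2}^2\le C\sum_i\|v_i\|_{L^4}^4\|\chi w\|_{L^2}^2+C\big\||w|+|\Pi|+|p-\bar p|\big\|_{L^2}\|w\|_{L^2}.
\]
For $T\le1$ the last term has integral at most $C\sqrt T\|w\|_{E_T}^2$, where $C$ now depends on the norms of $v_1,v_2$. Gronwall's lemma for each $y$ yields $\|w\|_{E_T}^2\le C\sqrt T\|w\|_{E_T}^2$. So $w=0$ for a short time, and we iterate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fisher}]
Let $L\ge1$ be the logarithm in the statement. The function $\phi(t)$ is a positive probability density in the Schwartz class. Set
\[
\psi=\log\phi,\qquad I=\int\phi|\nabla\psi|^2,\qquad J=\int\phi|\nabla^2\psi|^2,\qquad M_2=\int|x-x_0|^2\phi .
\]
We have $M_2'\le4+2V\sqrt{M_2}$, so $M_2(S)\le C(VS+\sqrt S)^2$. Gaussians minimize $\int\phi\log\phi$ for a given second moment. Thus $\int\phi\log\phi\ge-\log(\pi eM_2)$, with equality at $t=0$. Since $\dv b=0$, we have $\frac d{dt}\int\phi\log\phi=-I$, and so
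\begin{equation}\label{entropy}
\int_0^SI\,dt\le\log\frac{M_2(S)}{4\ell^2}\le CL .
\end{equation}
From $\p_t\psi+b\cdot\nabla\psi=\Delta\psi+|\nabla\psi|^2$ we obtain
\[
I'+2J=-2\mathcal D(b),\qquad\mathcal D(b)=\int\phi\,\p_jb^i\,\p_i\psi\,\p_j\psi .
\]
Clearly $|\mathcal D(b_1)|\le\|\nabla b_1\|_\infty I$. In $\mathcal D(b_2)$ we integrate by parts in $x_j$. The cubic term which appears is removed by the identity
\[
\int\phi\,(b_2\cdot\nabla\psi)|\nabla\psi|^2=\int(b_2\cdot\nabla\phi)|\nabla\psi|^2=-2\int\phi\,b_2\cdot(\nabla^2\psi\,\nabla\psi).
\]
The result is
\[
\mathcal D(b_2)=\int\phi\,b_2\cdot(\nabla^2\psi-\Delta\psi\,{\rm Id})\nabla\psi,\qquad|\mathcal D(b_2)|\le\|b_2\|_\infty\sqrt{IJ}.
\]
Hence $I'+J\le2\mu I$. Multiply by $t+\ell^2\le2S$ and integrate. Since $I(0)=\ell^{-2}$, \eqref{entropy} gives
\begin{equation}\label{IJ}
S\,I(S)+\int_0^S(t+\ell^2)J\,dt\le1+(1+4\mu S)\int_0^SI\,dt\le C(1+\mu S)L .
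\end{equation}
To justify the integrations by parts, replace $\phi$ by $\phi+\eps$ in $\psi$, $I$ and $J$. This function solves the same equation and has a smaller $I$, and \eqref{IJ} follows by Fatou's lemma as $\eps\to0$.

Finally $\|\nabla\phi\|_1\le\sqrt I$ and $\|\nabla^2\phi\|_1\le\sqrt J+I$. As $\int_0^S(t+\ell^2)^{-1}dt\le CL$, the lemma follows from \eqref{entropy}, \eqref{IJ} and the Cauchy--Schwarz inequality.
\end{proof}

\section{A stability estimate along the flow}\label{s3}

Fix data satisfying \eqref{data}, and let $\Theta$ be a bound for $|\T|$ on measures of mass at most $N$. We call a stress $\tau$ \emph{admissible} if $|\tau|\le\Theta$. An admissible stress generates a velocity $v$ by Theorem \ref{NS}, and its flow $X$. It also generates the solution $F(t,a)$ of \eqref{fibre} with
\[
A(t,a)=\nabla v(t,X(t,a)),\qquad F(0,a)=f_0(a),
\]
and the distribution $f=F\circ X^{-1}$. Compositions are always taken at fixed time.

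Apply Theorem \ref{DL} to the integrals of a solution of the Smoluchowski equation against a countable dense family of smooth functions on $M$, and then Lemma \ref{micro}. This shows that $F\circ X^{-1}$ is the only solution in $L^\infty(\M)$ of that equation with velocity $v$. In particular mass is conserved along trajectories, and solutions of \eqref{sys} correspond exactly to admissible stresses with $\tau=\T(f)$.

\begin{theo}\label{stab}
There are $T_*\in(0,1]$ and $C$, depending only on $N$, with the following property. Let $T\le T_*$ and $0<\delta\le1$. If two admissible stresses satisfy $\|\tau_i-\T(f_i)\|_{L^\infty(0,T;L^2_\ul)}\le\delta$, then
\[
\|X_2(t)-X_1(t)\|_\ul+\|F_2(t)-F_1(t)\|_\ul\le C\sqrt\delta,\qquad 0\le t\le T .
\]
\end{theo}

We first describe the singularities of the velocity gradient for $t\le1$. We have
\[
|\nabla v_i|+|p_i^\sharp|\le k_i+z_i,\qquad k_i=|\nabla u_i|+|\Q(v_i\otimes v_i)|,
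\]
with $z_i$ as in \eqref{exp}. For $y\in\R^2$ define $n=n_y(t)\ge1$ by
\[
n^2=\sum_{i=1,2}\int_{B_9(y)}\big(|v_i|^4+k_i^2+e^{c_0z_i}\big)dx .
\]
By Theorem \ref{NS}, \eqref{Lad} and \eqref{exp},
\begin{equation}\label{n}
\sup_y\int_0^1n_y^2\,dt\le C .
\end{equation}
From \eqref{smooth} with $V=Ct^{-1/2}$ we get $\|\nabla u_i\|_\infty\le C/t$ and $[k_i]_{1/2}\le Ct^{-5/4}$. We also get $\|\Delta_q(v_i\otimes v_i)\|_\infty\le C\min(2^{2q},2^{-q/2}t^{-5/4})$ for $q\ge0$, the first bound coming from $L^1_\ul$. Summing in $q$ gives the first inequality below. Comparing $k_i(t,x)$ with its mean on a ball of radius a small multiple of $\sqrt t$ gives the second, for every $\eps>0$:
\begin{equation}\label{k}
k_i\le\frac Ct\quad\text{on }\R^2,\qquad k_i\le\frac\eps t+C_\eps\frac{n}{\sqrt t}\quad\text{on }B_8(y).
\end{equation}
These bounds give Sobolev regularity of the flows. The proof of this fact is postponed.

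\begin{lem}\label{flow}
If $T_*=T_*(N)$ is small, the following holds for $t\le T_*$. The map $X_i(t)$ is a homeomorphism, $|X_i(t,a)-a|\le\frac12$, and $\|\nabla (X_i^{\pm1})(t)\|_{L^{16}_\ul}\le C$. The maps $X_i^{\pm1}$ are in $W^{1,16}_\loc$ in $(t,x)$ for $t>0$. Moreover $\p_t\nabla X_i=A_i\nabla X_i$, $\det\nabla X_i=1$, and
\begin{equation}\label{beta}
\int_{B_3(y)}\big(e^{8\beta_i(t,a)}-1\big)^2da\le Ct\int_0^tn^2\,dt',\qquad\text{where }\ \beta_i=\int_0^t|A_i|\,dt' .
\end{equation}
\end{lem}

If $\Phi\in W^{1,r}_\loc$ is a measure preserving homeomorphism and $\vf\in W^{1,r'}_\loc$, with finite exponents and $1/r+1/r'\le1$, then the chain rule holds for $\vf\circ\Phi$. This follows by approximating $\vf$ by smooth functions, and it justifies the changes of variables below.

\begin{proof}[Proof of Theorem \ref{stab}]
{\it Step 1: the equations for the difference.} Let $\Phi=X_2\circ X_1^{-1}$, write $\wt\vf=\vf\circ\Phi$, and set
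\begin{gather*}
D=\p_t+v_1\cdot\nabla,\qquad\xi=\Phi-x,\qquad w=\wt v_2-v_1,\qquad\zeta=\curl w,\\
Y=(\xi,\nabla\xi,\wt f_2-f_1),\qquad G=1+k_1+z_1+\wt k_2+\wt z_2 .
\end{gather*}
Then $|\xi|\le1$, and
\begin{equation}\label{kin}
D\xi=w,\qquad D\nabla\xi=\nabla w-\nabla\xi\,\nabla v_1,\qquad\wt{\nabla v_2}-\nabla v_1=\nabla w-\wt{\nabla v_2}\,\nabla\xi .
\end{equation}
By \eqref{micro1}, and by taking the trace in the last identity,
\begin{equation}\label{DY}
D|Y|^2\le C|Y|\big(G|Y|+|w|+|\nabla w|\big),\qquad|\dv w|\le CG|Y| .
\end{equation}
Along $X_1$ we have $|\nabla\xi|\le C(e^{\beta_1+\beta_2}-1)$ and $|\wt f_2-f_1|\le C(t+\beta_1+\beta_2)$. Also $\|\xi\|_\ul\le Ct$. So \eqref{beta} gives
\begin{equation}\label{Y0}
\|Y(t)\|_{L^4_\ul}\le C,\qquad\|Y(t)\|^2_{L^2(B_2(y))}\le Ct\int_0^tn^2\,dt' .
\end{equation}

Let $\Sigma_2=\nabla v_2-p_2^\sharp\,{\rm Id}+\tau_2$. Testing the equations for $v_2$ with functions $\vf\circ\Phi^{-1}$, we obtain
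\[
D\wt v_2=\dv(\wt\Sigma_2\cof\nabla\Phi)-\wt{\nabla p_2^\flat},\qquad\dv\big((\cof\nabla\Phi)^T\wt v_2\big)=0 .
\]
In two dimensions $\cof\nabla\Phi={\rm Id}+\cof\nabla\xi$. We subtract the equation for $v_1$, use \eqref{kin} and take the curl. This gives
\begin{equation}\label{zeta}
\p_t\zeta-\Delta\zeta=\curl\big(\dv\mathcal F+\nabla p_2^\flat-\wt{\nabla p_2^\flat}\big),\qquad
\dv w=-\dv\big((\cof\nabla\xi)^T\wt v_2\big),
\end{equation}
where
\[
\mathcal F=\wt\Sigma_2\cof\nabla\xi-\wt{\nabla v_2}\,\nabla\xi-w\otimes v_1+(\wt\tau_2-\tau_1).
\]
The first two terms of $\mathcal F$ are bounded by $CG|Y|$. Moreover
\begin{equation}\label{dtau}
\|\wt\tau_2-\tau_1\|_\ul\le C(\|Y\|_\ul+\delta),\qquad|\nabla p_2^\flat-\wt{\nabla p_2^\flat}|\le C|\xi| .
\end{equation}
Away from $t=0$, $G$ is locally in $L^4_{t,x}$, so $\nabla w$ and $\mathcal F$ are locally in $L^2_{t,x}$.

Let $\Lambda\ge0$ be a parameter, $\kappa=t^{-1}+\Lambda$ and $\chi=\chi_0(\cdot-y)$. The constants below do not depend on $\Lambda$ or $y$. Define
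\[
\E_y(t)=\|\chi\zeta\|_{H^{-1}}^2+\kappa\|\chi Y\|_2^2,\qquad\Eb(t)=\sup_{y,\ 0<t'\le t}\E_y(t'),\qquad
\mathcal R=(n+t^{-1/2})(\Eb+\delta^2).
\]
Both $v_i(t)$ tend to $v_0$ in $L^2_\loc$ as $t\to0$, and the measure preserving maps $\Phi(t)$ tend uniformly to the identity. So $w(t)\to0$ in $L^2_\loc$. Together with \eqref{Y0}, this shows that $\Eb$ is finite and that $\E_y(t)\to0$ as $t\to0$, for each $y$. Note that $\|Y\|_\ul^2\le t\,\Eb$.

\medskip\noindent{\it Step 2: the velocity.} We claim that
\begin{equation}\label{w}
\|w(t)\|_\ul^2\le C(\Eb(t)+\delta^2).
\end{equation}
We have $(I-S_0)w=(I-S_0)\Delta^{-1}(\nabla\dv w+\nabla^\perp\zeta)$. The operator $(I-S_0)\Delta^{-1}\nabla$ has order $-1$, and its kernel is smooth and rapidly decaying away from the origin. By the second equation in \eqref{zeta},
\[
\|(I-S_0)w\|_\ul\le C\sup_y\|\chi\zeta\|_{H^{-1}}+Ct^{-1/2}\|Y\|_\ul\le C\Eb^{1/2}.
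\]
For the low frequencies, let $\Gamma$ be a kernel with $|\Gamma|+|\nabla\Gamma|\le C(1+|x|)^{-3}$. Since $\Phi$ preserves measure and $|\xi|\le1$,
\[
|\Gamma*(\wt\vf-\vf)(x)|=\Big|\int\big(\Gamma(x-x')-\Gamma(x-\Phi(x'))\big)\wt\vf(x')\,dx'\Big|\le C\|\vf\|_\ul\|\xi\|_\ul .
\]
This applies to the kernels of $S_0$ and of $S_0e^{t\Delta}P\dv$, $t\le1$. With $\Pi_i=\tau_i-v_i\otimes v_i$ we have
\[
S_0w=S_0(\wt v_2-v_2)+S_0\B(\Pi_2-\wt\Pi_2)+S_0\B(\wt\Pi_2-\Pi_1).
\]
Here $\|\Pi_2\|_\ul\le Ct^{-1/2}$ and $\|\wt\Pi_2-\Pi_1\|_{L^1_\ul}\le C(\|Y\|_\ul+\delta+\|w\|_\ul)$. Hence
\[
\|S_0w(t)\|_\infty\le C\big(\Eb(t)^{1/2}+\delta\big)+C\int_0^t\|w\|_\ul\,dt',
\]
and Gronwall's lemma gives \eqref{w}.

\medskip\noindent{\it Step 3: two differential inequalities.} Write $B=B_2(y)$ and $Z=\|\chi GY\|_2^2$. By \eqref{k} and the definition of $n$,
\begin{equation}\label{L4}
\|v_1\|_{L^4(B)}^2\le n,\qquad\|G\|_{L^4(B)}^2\le Cn/t .
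\end{equation}
By \eqref{zeta}, \eqref{dtau} and the embedding $H^1\subset L^4$,
\[
\|(\p_t-\Delta+1)(\chi\zeta)\|_{H^{-2}}\le C\big(\|\chi\mathcal F\|_2+\|\mathcal F\|_{L^{4/3}(B)}+\|\xi\|_\ul+\|w\|_\ul\big).
\]
H\"older's inequality with \eqref{L4}, \eqref{w} and \eqref{dtau} gives $\|\mathcal F\|^2_{L^{4/3}(B)}\le C\mathcal R$. The energy estimate in $H^{-1}$ therefore reads
\[
\frac d{dt}\|\chi\zeta\|_{H^{-1}}^2+\|\chi\zeta\|_2^2\le C\big(Z+n\|\chi w\|_4^2+\mathcal R\big).
\]
We estimate $\chi w$ in $H^{1/2}\subset L^4$ through its curl and its divergence. Since $L^{4/3}\subset H^{-1/2}$, \eqref{DY} and \eqref{L4} give
\begin{align*}
\|\chi w\|_4^2&\le C\big(\|\chi\zeta\|_{H^{-1/2}}^2+\|\chi GY\|_{4/3}^2+\|w\|_\ul^2\big)\\
&\le C\big(\|\chi\zeta\|_{H^{-1}}\|\chi\zeta\|_2+n\E_y+\Eb+\delta^2\big).
\end{align*}
Consequently
\begin{equation}\label{ineq1}
\frac d{dt}\|\chi\zeta\|_{H^{-1}}^2+\frac12\|\chi\zeta\|_2^2\le C\big(Z+n^2\E_y+\mathcal R\big).
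\end{equation}

In the same way $\|\chi\nabla w\|_2\le C(\|\chi\zeta\|_2+\sqrt Z+\|w\|_\ul)$. We integrate \eqref{DY} against $\chi^2$ and use $|v_1|\le Ct^{-1/2}$:
\[
\frac d{dt}\|\chi Y\|_2^2\le C\|\chi Y\|_2\big(\|\chi\zeta\|_2+\sqrt Z+\|w\|_\ul\big)+Ct^{-1/2}\|Y\|_\ul^2 .
\]
Multiply by $\kappa$ and apply Young's inequality. As $\kappa'=-t^{-2}$ and $\kappa^2/4\le(t^{-2}+\Lambda^2)/2$, we get
\begin{equation}\label{ineq2}
\frac d{dt}\big(\kappa\|\chi Y\|_2^2\big)+\frac1{2t^2}\|\chi Y\|_2^2\le C\big(\|\chi\zeta\|_2^2+Z+\Lambda\E_y+\mathcal R\big).
\end{equation}

\medskip\noindent{\it Step 4: conclusion.} To estimate $Z$ we use \eqref{k} for $k_i$, and we cut $z_i$ at height $\Lambda$. With $c_1=c_0/4$ we have $\|z_i1_{z_i>\Lambda}\|^2_{L^4(B_3(y))}\le Cne^{-c_1\Lambda}$. By the $L^4$ bound in \eqref{Y0},
\[
Z\le\frac{C\eps^2}{t^2}\|\chi Y\|_2^2+C_\eps(n^2+\Lambda)\E_y+Cne^{-c_1\Lambda}.
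\]
Add to \eqref{ineq2} a multiple of \eqref{ineq1} large enough to absorb $\|\chi\zeta\|_2^2$. Then fix $\eps$ so small that the term in $\eps^2$ is absorbed by the left side of \eqref{ineq2}. Integration from $0$ gives
\[
\E_y(t)\le C\int_0^tn_y^2\,\E_y\,dt'+C\Lambda\int_0^t\Eb\,dt'+C\sqrt t\,\Eb(t)+C(\delta^2+e^{-c_1\Lambda}),
\]
because $\int_0^t(n+t'^{-1/2})\,dt'\le C\sqrt t$. The last three terms are nondecreasing in $t$. For each fixed $y$, Gronwall's lemma and \eqref{n} thus remove the first term, at the cost of a constant factor. Only then do we take the supremum in $y$. If $T_*$ is small, $C\sqrt t\,\Eb$ is absorbed, and a second use of Gronwall's lemma gives
\[
\Eb(T)\le Ce^{C\Lambda T}(\delta^2+e^{-c_1\Lambda}).
\]
Decrease $T_*$ so that $CT_*\le c_1/2$, and choose $\Lambda$ with $e^{-c_1\Lambda}=\delta^2$. Then $\Eb(T)\le C\delta$. Since $X_2-X_1$ and $F_2-F_1$ are components of $Y\circ X_1$, the theorem follows.
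\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
We drop the index $i$. By \eqref{growth}, $|X(t,a)-a|\le C\sqrt t\le\frac12$. For $a\in B_3(y)$, let $\beta'$ and $\beta''$ be the integrals of $k$ and $z$ along the trajectory, up to time $t$. By convexity,
\[
2(e^{8\beta}-1)\le(e^{16\beta'}-1)+(e^{16\beta''}-1).
\]
If $64T_*\le c_0$, Jensen's inequality gives
\[
(e^{16\beta''}-1)^2\le\frac1t\int_0^t\big(e^{16tz(t',X)}-1\big)^2dt'\le Ct\int_0^te^{c_0z(t',X)}dt' .
\]
Next put $b^2=t\int_0^tk(t',X)^2dt'$, so that $\beta'\le b$. If $b\ge1$, we split the integral defining $\beta'$ at $t/b^2$. The first part is at most $1$ by the Cauchy--Schwarz inequality. In the second we use $k\le1/(32t')+Cn^2$, a consequence of \eqref{k}. This gives $\beta'\le\frac1{16}\log b+C$. So $e^{16\beta'}-1\le Cb$ for all values of $b$. Integrating in $a$ and using that $X$ preserves measure, we obtain \eqref{beta}.

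By Jensen's inequality, the same argument applies to the flows $X^\eta$ of the spatial mollifications $v^\eta$ of $v$, uniformly in $\eta\le1$. For these flows
\[
|(\nabla X^\eta)^{-1}|=|\nabla X^\eta|\le Ce^{\beta^\eta},\qquad(\p_t+v^\eta\cdot\nabla)(X^\eta)^{-1}=0 .
\]
Hence $(X^\eta)^{\pm1}$ satisfy the stated Sobolev bounds and are equicontinuous. By Theorem \ref{DL} they converge locally uniformly to $X^{\pm1}$, which inherit the bounds. Finally we differentiate $X=a+\int_0^tv\circ X\,dt'$ by the chain rule. This gives $\p_t\nabla X=A\nabla X$, and $\det\nabla X=1$ because $A$ is trace free.
\end{proof}

\section{Global existence}\label{s4}

We now prove Theorem \ref{main}. For an admissible stress we write $\sigma=\tau\circ X$.

\begin{lem}\label{closed}
Let $T\le T_*$. Suppose that data $(v_0^j,f_0^j)$ satisfying \eqref{data} converge to $(v_0,f_0)$ in $L^2_\loc$, and that admissible stresses $\tau^j$ converge weakly-$*$ to $\tau$. Then $X^j(t)^{\pm1}\to X(t)^{\pm1}$ locally uniformly for each $t\le T$. If in addition $\sigma^j$ converges in $L^2_\loc([0,T]\times\R^2)$, then its limit is $\tau\circ X$, and $F^j(t)\to F(t)$, $f^j(t)\to f(t)$ in $L^2_\loc$ for each $t\le T$.
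\end{lem}

\begin{proof}
The first assertion follows from Theorems \ref{NS} and \ref{DL} and the equicontinuity given by Lemma \ref{flow}. Composition with these measure preserving maps preserves convergence in $L^1_\loc$ and $L^2_\loc$, by density of continuous functions. So if $\sigma^j$ converges, then $\tau^j\to\tau$ strongly in $L^2_\loc$, and $\sigma^j\to\tau\circ X$.

By the $L^2$ bound for $\nabla\B$ and the decay of its kernel, $\nabla\B\tau^j\to\nabla\B\tau$ in $L^2_\loc$. By \eqref{smooth}, $\nabla u^j(t)\to\nabla u(t)$ locally uniformly for $t>0$. With the bound in $E_T$, this gives $\nabla v^j\to\nabla v$, and hence $A^j\to A$, in $L^1_\loc([0,T]\times\R^2)$. By \eqref{micro1}, the bounded functions $\sup_t|F^j-F|$ tend to $0$ locally in measure. The lemma follows.
\end{proof}

\noindent{\it Retarded solutions.} For $0<h\le1$ there is an admissible stress $\tau^h$ on $[0,T_*]$ such that
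\begin{equation}\label{ret}
\sigma^h(t,a)=\T\big(F^h((t-h)_+,a)\big).
\end{equation}
Indeed, suppose that $\tau^h$ has been constructed on $[0,lh]$, $l\ge0$. Then the right side of \eqref{ret} is a known function $\sigma$ up to time $\min((l+1)h,T_*)$. The admissible extensions of $\tau^h$ up to this time form a convex set, compact and metrizable in the weak-$*$ topology. The map $\tau\mapsto\sigma\circ X^{-1}$ sends this set into itself, and it is continuous by the first part of Lemma \ref{closed}. The Schauder--Tychonoff theorem provides a fixed point.

\medskip\noindent{\it Existence.} By \eqref{micro2} and the bound in $E_1$,
\[
\|\sigma^h(t)-\T(F^h(t))\|_\ul\le C\Big\|\int_{(t-h)_+}^t(1+|A^h|)\,dt'\Big\|_\ul\le C\sqrt h .
\]
The same bound holds for $\tau^h-\T(f^h)$. By Theorem \ref{stab}, $F^h$ and therefore $\sigma^h$ are Cauchy in $L^\infty(0,T_*;L^2_\ul)$ as $h\to0$. Let $\tau$ be a weak-$*$ limit point of $\tau^h$. Lemma \ref{closed} gives $\tau\circ X=\T(F)$, so $\tau$ generates a solution on $[0,T_*]$. It is continuous in $L^2_\loc$ by Theorem \ref{NS} and Lemmas \ref{micro} and \ref{flow}. We record that
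\begin{equation}\label{rate}
\|\sigma^h-\sigma\|_{L^\infty(0,T_*;L^2_\ul)}\le C(N)h^{1/4}.
\end{equation}

On any interval of existence, $\int_Mf\le\|\rho_0\|_\infty$ and $|\tau|\le\Theta$. Theorem \ref{NS}, applied to $\tau$ extended by zero, gives \eqref{growth} and $\|v(t)\|_\ul\le C(N,T)$ for $t\le T$. So the construction can be repeated with a time step that depends only on $N$ and $T$, and the solution is global.

\medskip\noindent{\it Uniqueness.} Two solutions with the same data satisfy the hypothesis of Theorem \ref{stab} for every $\delta$. They have the same $X$ and $F$ up to time $T_*$, hence the same $f$, $\tau$ and $v$. We iterate with the same uniform time step.

\medskip\noindent{\it Continuous dependence.} Again it suffices to work on $[0,T_*]$. Consider convergent data, and let $\sigma^j$ and $\sigma^{j,h}$ belong to the exact and to the retarded solutions. For fixed $h$, the sequence $(\sigma^{j,h})_j$ is relatively compact in $L^2_\loc$. This is clear on $[0,h]$, and it passes from $[0,lh]$ to the next interval by Lemma \ref{closed} and \eqref{ret}. By \eqref{rate}, $(\sigma^j)_j$ is relatively compact as well. By Lemma \ref{closed} and Theorem \ref{NS}, every subsequence of $(v^j,f^j)$ has a further subsequence that converges, at each time, to a solution with the limit data. By uniqueness the whole sequence converges. This completes the proof of Theorem \ref{main}. \qed

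\section{Propagation of regularity}\label{s5}

\begin{proof}[Proof of Theorem \ref{reg} {\rm(a)}]
Let $\tau$ be admissible. For the smooth approximations of Section \ref{s2} and $T\le1$, the quantity $V_T=\sup_{t\le T}t^{1/r}\|v(t)\|_\infty$ satisfies $V_T\le C+CT^{1/2-1/r}V_T^2$, by \eqref{mild}. A continuity argument and \eqref{growth} give $\|v(t)\|_\infty\le Ct^{-1/r}$ for $t\le1$, and this passes to the limit. By \eqref{smooth} and \eqref{growth},
\begin{equation}\label{Xi}
\log(e+t)+\|\nabla u(t)\|_{C^\alpha}\le\Xi(t):=C\big(t^{-\frac12-\frac1r-\frac\alpha2}+t^8\big).
\end{equation}
The function $\Xi$ is integrable at $0$ because $\alpha<1-2/r$. In particular $v$ is log-Lipschitz, with a constant that is integrable in time.

Consider a retarded solution on $[0,T_*]$. We first check that its H\"older norms are finite. Suppose that $\sigma$ is bounded in $C^\alpha$ on $[0,lh]$, which is true for $l=1$. The inverse flow of a log-Lipschitz field is H\"older continuous, so $\tau=\sigma\circ X^{-1}$ is bounded in some $C^{\alpha'}$, $\alpha'>0$. By \eqref{schauder} and \eqref{Xi}, $\nabla v\in L^1L^\infty$, and $X^{\pm1}$ are Lipschitz. Then $\tau\in L^\infty C^\alpha$ and $\nabla v\in L^1C^\alpha$. By \eqref{micro1}, $F\in L^\infty C^\alpha$ on $[0,lh]$, so $\sigma$ is bounded in $C^\alpha$ on the next interval.

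Now we make this quantitative. Define the increasing function $\Psi$ by
\[
\Psi'=C_1\big((1+\|\nabla v\|_\infty)\Psi+[\nabla v]_\alpha\big),\qquad\Psi(0)=e+[f_0]_\alpha .
\]
By \eqref{micro1}, the quotient $|F(t,a)-F(t,a')|/|X(t,a)-X(t,a')|^\alpha$ is a subsolution of this equation if $C_1\ge1$ is large enough. Hence $[f(t)]_\alpha\le\Psi(t)$, and by \eqref{ret},
\[
[\tau(t)]_\alpha\le C\Psi((t-h)_+)\exp\int_{(t-h)_+}^t\|\nabla v\|_\infty\,dt'\le C\Psi(t).
\]
Then \eqref{schauder} and \eqref{Xi} give
\begin{equation}\label{Psi}
(\log\Psi)'\le C_0(\Xi+\log\Psi),
\end{equation}
with $C_0$ depending only on $\alpha$ and $\|\rho_0\|_\infty$. The resulting bound is uniform in $h$, so the exact solution has $f\in L^\infty(0,T_*;C^\alpha)$. By iteration, $f\in L^\infty(0,T;C^\alpha)$ and $\nabla v\in L^1(0,T;C^\alpha)$ for all $T$. We may therefore derive \eqref{Psi} for the exact solution, with $h=0$, on the whole half-line. Since $\int_0^\infty e^{-C_0t}\Xi\,dt<\infty$, we obtain $\log\Psi(t)\le Ce^{C_0t}$.
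\end{proof}

\begin{proof}[Proof of Theorem \ref{reg} {\rm(b)}]
By Sobolev embedding, $v_0$ is bounded and $f_0$ is H\"older continuous. By (a) and its proof, on $[0,T]$ the velocity is bounded, $\nabla v\in L^1L^\infty$, and $X^{\pm1}$ are uniformly Lipschitz. Since $\rho_0\in L^r$, both $f$ and $\tau$ are in $L^\infty L^r$. So is $v$: the linear equation $w=e^{t\Delta}v_0+\B(\tau-w\otimes v)$ has a solution in $L^\infty(L^r\cap L^\infty)$, and $v$ is its only bounded solution.

For $\eta>0$ let $|\vf|_\eta=\sup_{|y|\le\eta}\|\vf(\cdot+y)-\vf\|_r$. By subadditivity in $y$, we have $|\vf|_{2\eta}\le2|\vf|_\eta$, and the supremum is comparable to the $L^2$ mean and to the $L^r$ mean over $|y|\le\eta$. The $L^r$ mean shows that composition with $X^{\pm1}$ changes $|\vf|_\eta$ by at most a constant factor. Put $\varpi(t)=\eta+\sup_{t'\le t}|f(t')|_\eta$, which is finite. From \eqref{mild},
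\[
|v(t)|_\eta\le C\varpi(t)+C\int_0^t(t-t')^{-1/2}|v(t')|_\eta\,dt',
\]
so $|v(t)|_\eta\le C\varpi(t)$. We have $\nabla^2e^{t\Delta}v_0\in L^2(0,T;L^r)$, and $\nabla\B$ is bounded on $L^2L^r$ by maximal regularity \cite{LR}. Using the $L^2$ mean in $y$ for the first inequality below, and \eqref{micro1} for the second, we get
\[
\int_0^t|\nabla v|_\eta^2\,dt'\le C\eta^2+C\int_0^t\varpi^2\,dt',\qquad\varpi(t)\le C\eta+C\int_0^t|\nabla v|_\eta\,dt' .
\]
By Gronwall's lemma $\varpi\le C\eta$ for all $\eta$. Thus $f,v\in L^\infty W^{1,r}$ and $v\in L^2W^{2,r}$. Finally $\tau-v\otimes v\in L^\infty W^{1,r}$, and \eqref{mild} gives $v\in L^\infty(T_0,T;W^{2-\eps,r})$.
\end{proof}

We end with the examples announced in the introduction. In both, $K=0$ and $\gamma^{(2)}=0$.

Take $c=0$, $\gamma^{(1)}=e_1\otimes e_2+e_2\otimes e_1$, $v_0=0$, and $f_0$ uniform on $M$ with mass $\rho_0=1+\tanh x_2$. Then $f=f_0$ and $v=e_1\int_0^te^{t'\p_2^2}\rho_0'\,dt'$. So $\|v(t)\|_\infty$ is of order $\sqrt t$ for large $t$, and no bound uniform in time can replace \eqref{growth}.

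Next take $M=\R/2\pi\mathbb Z$, $\gamma^{(1)}=0$ and $c:\nabla v=(\curl v)\,\p_m$. Let $\psi_0\in H^1$ be radial, compactly supported and smooth away from the origin. The solution with data $v_0=\nabla^\perp\psi_0$, $f_0=1+\cos m$ is
\[
v=\nabla^\perp e^{t\Delta}\psi_0,\qquad f=1+e^{-t}\cos\big(m+\psi_0-e^{t\Delta}\psi_0\big).
\]
If $\psi_0=\log\log(1/|x|)$ near $0$, then $v_0\in L^2$ and $f(t)$ is discontinuous for every $t>0$. If $\psi_0=|x|^\beta$ near $0$, with $1-2/r<\beta<\alpha<1$, then $v_0\in L^r$ and $f(t)\notin C^\alpha(H^{-s})$. The range of exponents in Theorem \ref{reg} (a) is therefore sharp, except possibly for the endpoint $\alpha=1-2/r$.

\end{document}
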